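\documentclass[a4paper]{article}
\usepackage{latexsym,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\qed{{$\Box$}\medskip}
\def\demo{\noindent\emph{Proof.\ }}
\def\A{{\cal A}}
\def\DD{\Delta}
\def\e{\varepsilon}
\def\id{\mathrm{id}}
\def\ar{A_{\rm r}}
\def\au{A_{\rm u}}
\def\hu{h_{\rm u}}
\def\er{\e_{\rm r}}
\def\eu{\e_{\rm u}}
\def\n#1{\Vert #1\Vert}

\title{A Short Proof of the Co-Amenability Theorem\\ for Compact Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'edos, Murphy and Tuset proved that the co-unit of a compact quantum
group is bounded for the reduced norm exactly when the universal and
reduced C*-algebras coincide. Equivalently, the universal Haar integral
is faithful, or the reduced algebra has a character. We derive all these
equivalences from one short argument: translation by a character of the
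reduced algebra is surjective, preserves the Haar integral and
annihilates its left kernel, so that this kernel is zero.

\vspace{3ex}
\noindent\emph{MSC 2020}: Primary 46L67. Secondary 46L05, 16T05.

\noindent\emph{Keywords}: compact quantum group, co-amenability, Haar integral.
\end{abstract}

\section{Introduction}

By the Hulanicki--Reiter theorem, the map
$C^*(\Gamma)\to C^*_{\rm r}(\Gamma)$ is injective, for a discrete
group~$\Gamma$, precisely when the trivial representation is continuous
for the reduced norm. E.~B\'edos, G.J.~Murphy and L.~Tuset~\cite{BMT}
established the corresponding theorem for the compact quantum groups of
S.L.~Woronowicz~\cite{Wo1,Wo2}. We give a simpler proof. Our
Theorem~\ref{main} comprises their main result, \cite[Theorem~3.6]{BMT},
together with their other two general criteria,
\cite[Theorem~2.2 and Corollary~2.9]{BMT}. No separability or traciality
is assumed.

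In~\cite{BMT} the reduced algebra $\ar$ is first given a
co-multiplication, and its Hopf $*$-algebra is identified by a uniqueness
theorem (Theorems~2.1 and~5.1 there). Translation by a character of~$\ar$
is then shown to be isometric (Lemma~2.7), and a calculation with
co-representation matrices turns the character into a bounded co-unit
(Theorem~2.8). A separate argument leads from the bounded co-unit to
faithfulness of the Haar integral (Theorem~2.2).

The other standard approach rests on Fell's absorption principle and
belongs to the theory of multiplicative unitaries of S.~Baaj and
G.~Skandalis~\cite{BS}. The regular co-representation is used to lift the
co-multiplication to a map $\ar\to\au\otimes\ar$, where $\au$ is the
universal algebra, and the co-unit is applied to the second factor.
Faithfulness of the Haar integral on the GNS image is a further input.
For later accounts of co-amenability see~\cite{Ba,NT}, and for extensions
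to locally compact quantum groups and to certain quantum hypergroups
see~\cite{BT,DR}.

We go straight from a character to faithfulness, working in $\au$, and
obtain boundedness of the co-unit afterwards at no cost. The one
substantial step is Theorem~\ref{key}, whose proof uses only invariance
of the Haar integral and one cancellation law. We need no
co-multiplication on~$\ar$, no uniqueness theorem for the Hopf algebra,
no multiplicative unitary, and no orthogonality relations or modular
theory.

The closest earlier work is~\cite{BMT} itself, and the ingredients of
Theorem~\ref{key} come from there. The translation map appears in their
Lemma~2.7 and Theorem~2.8. Slicing elements of the left kernel is the
idea of their Theorem~2.2, where it is credited to earlier work of Murphy
and Tuset. When the character is the co-unit, our proof is a shortened
form of that slicing argument. What we add is the observation that
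surjectivity of the translation, used \emph{before} the Haar integral is
known to be faithful, lets the slicing argument work for every character.
This makes the other steps unnecessary. We have not seen this arrangement
elsewhere.

Section~2 contains the faithfulness theorem. In Section~3 we deduce the
equivalences and the automatic boundedness of positive functionals. The
appendix states the only two results on quantum groups that we quote, the
existence of the Haar integral and of the dense Hopf $*$-algebra. It also
proves the facts about the left kernel that are needed to define
co-amenability, which are quoted from Woronowicz in~\cite{BMT}.

Tensor products of C*-algebras are spatial, and all others are algebraic.
A \emph{character} is a unital $*$-homomorphism into~$\mathbf C$. Results
of~\cite{BMT} are numbered as in the arXiv version.

\section{The Reduced Quantum Group}

Let $(A,\DD)$ be a compact quantum group with Haar integral~$h$, Hopf
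$*$-algebra~$\A$, co-unit~$\e$ and co-inverse~$\kappa$. The left kernel
\[ N_h=\{a\in A: h(a^*a)=0\} \]
is a closed two-sided ideal that meets $\A$ only in~$0$
(Lemma~\ref{ideal}). Let $\theta\colon A\to\ar=A/N_h$ be the quotient
map, and define $\er$ on $\theta(\A)$ by $\er(\theta(a))=\e(a)$. As
in~\cite{BMT}, $(A,\DD)$ is called \emph{co-amenable} if $\er$ is
norm-bounded. The functional $\er$ is the co-unit of the reduced quantum
group, but we shall use only the C*-algebra structure of~$\ar$.

\begin{thm}\label{key}
Let $(A,\DD)$ be a compact quantum group. If $A$ has a character $\tau$
that vanishes on~$N_h$, then $h$ is faithful.
\end{thm}

\demo Consider the $*$-homomorphism $T=(\id\otimes\tau)\DD\colon A\to A$.
Its range is closed and contains the elements
$(\id\otimes\tau)(\DD(a)(1\otimes b))=\tau(b)T(a)$, whose span is dense
by the cancellation law. So $T$ is surjective. Also
$hT=\tau(h\otimes\id)\DD=h$.

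Let $y\in N_h$ and write $y=T(a)$. Then $h(a^*a)=h(y^*y)=0$. For any
state $\omega$ of~$A$, the positive element
$c=(\omega\otimes\id)\DD(a^*a)$ satisfies
\[ h(c)=\omega\bigl((\id\otimes h)\DD(a^*a)\bigr)=h(a^*a)=0. \]
Thus $c^{1/2}\in N_h$, and
\[ \omega(y^*y)=\omega(T(a^*a))=\tau(c)=\tau(c^{1/2})^2=0. \]
As $\omega$ is arbitrary, $y=0$.~\qed

For $A=C^*(\Gamma)$, the map $T$ multiplies each group element $x$ by the
scalar~$\tau(x)$. The theorem then says that
$C^*(\Gamma)=C^*_{\rm r}(\Gamma)$ as soon as the latter algebra has a
character.

\section{The Universal Quantum Group}

We recall the standard construction of~$\au$. Let $\pi$ be a unital
$*$-representation of $\A$ on an inner product space, and let $(U_{ij})$
be a unitary matrix over~$\A$. Then
$\sum_i\n{\pi(U_{ij})\xi}^2=\n\xi^2$ for every vector~$\xi$, so
$\n{\pi(U_{ij})}\le1$. The entries of such matrices span~$\A$. Hence
$\pi$ acts by bounded operators, and $\n a_{\rm u}=\sup_\pi\n{\pi(a)}$ is
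finite for every $a\in\A$. This is a C*-norm, since it dominates the norm
of~$A$. Let $\au$ be the completion.

Every unital $*$-homomorphism from $\A$ into a C*-algebra extends
to~$\au$. From the inclusion of $\A$ in~$A$, the co-unit and the
co-multiplication we obtain
\[ \psi\colon\au\to A,\qquad \eu\colon\au\to\mathbf C,\qquad
   \DD_{\rm u}\colon\au\to\au\otimes\au, \]
with $\psi$ surjective. Co-associativity of $\DD_{\rm u}$ and invariance
of the state $\hu=h\psi$ hold on~$\A$, and so on $\au$ by continuity. The
cancellation laws follow from the identities~(\ref{cancel}) of the
appendix. Thus $(\au,\DD_{\rm u})$ is a compact quantum group with Haar
integral~$\hu$. Since $\hu(a^*a)=h(\psi(a)^*\psi(a))$, we have
\begin{equation}\label{kernel}
 N_{\hu}=\ker(\theta\psi).
\end{equation}

\begin{thm}[B\'edos--Murphy--Tuset]\label{main}
For any compact quantum group $(A,\DD)$, these conditions are equivalent:

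\smallskip
(1) $(A,\DD)$ is co-amenable;

(2) $\theta\psi\colon\au\to\ar$ is a $*$-isomorphism;

(3) $\psi\colon\au\to A$ and $\theta\colon A\to\ar$ are $*$-isomorphisms;

(4) $\hu$ is faithful;

(5) $h$ is faithful and $\e$ is bounded for the norm of~$A$;

(6) $h$ is faithful and $A$ has a character;

(7) $\ar$ has a character.
\end{thm}

\demo Suppose $\chi$ is a character of~$\ar$. By~(\ref{kernel}), the
character $\chi\theta\psi$ of $\au$ vanishes on~$N_{\hu}$, so $\hu$ is
faithful by Theorem~\ref{key}. This proves $(7)\Rightarrow(4)$.

The rest is formal. Equation~(\ref{kernel}) gives $(4)\Rightarrow(2)$,
and surjectivity of $\psi$ and $\theta$ gives $(2)\Rightarrow(3)$.
Under~(3), $N_h=\ker\theta=0$ and $\eu\psi^{-1}$ extends~$\e$, so (5)
holds. If $h$ is faithful, then $\theta$ is an isometric isomorphism;
hence $(5)\Rightarrow(1)$ and $(6)\Rightarrow(7)$. Finally, a bounded
co-unit extends by continuity to a character; hence $(1)\Rightarrow(7)$
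and $(5)\Rightarrow(6)$.~\qed

The automatic continuity statements of \cite[Corollary~3.7]{BMT} follow
in the usual way.

\begin{cor}
If $(A,\DD)$ is co-amenable, then unital $*$-homomorphisms from $\A$ into
C*-algebras are contractive for the norm of~$A$, and every positive
linear functional $\varphi$ on $\A$ satisfies
$|\varphi(a)|\le\varphi(1)\n a$.
\end{cor}

\demo By Condition~(3), $\n a=\n a_{\rm u}$ on~$\A$, which gives the
first assertion. The algebraic GNS construction writes
$\varphi(a)=(\pi(a)\xi\mid\xi)$, where $\pi$ is a unital
$*$-representation on an inner product space and $\n\xi^2=\varphi(1)$.
Therefore $|\varphi(a)|\le\varphi(1)\n a_{\rm u}$.~\qed

\section{Appendix}

A \emph{compact quantum group} is a unital C*-algebra $A$ with a
co-associative unital $*$-homomorphism $\DD\colon A\to A\otimes A$
satisfying the \emph{cancellation laws}: each of $\DD(A)(1\otimes A)$ and
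$(A\otimes1)\DD(A)$ spans a dense subspace of $A\otimes A$. We quote two
basic theorems of Woronowicz~\cite{Wo2}; see also~\cite{MV}.

\smallskip
(a) There is a unique state $h$ on~$A$, the \emph{Haar integral}, with
\[ (h\otimes\id)\DD(a)=(\id\otimes h)\DD(a)=h(a)1\qquad(a\in A). \]

(b) The matrix entries of the finite-dimensional unitary
co-representations span a dense unital $*$-subalgebra $\A$ of~$A$, which
is a Hopf $*$-algebra under the restriction of~$\DD$.

\smallskip
As in any Hopf $*$-algebra, $\e$ is a character of $\A$, and $\kappa$ is
unital and reverses products. For $c\in\A$ we write
$\DD(c)=\sum c_{(1)}\otimes c_{(2)}$, and similarly for iterates
of~$\DD$. The co-inverse axiom
$\sum c_{(1)}\kappa(c_{(2)})=\sum\kappa(c_{(1)})c_{(2)}=\e(c)1$ yields
\begin{equation}\label{cancel}
 c\otimes1=\sum\DD(c_{(1)})(1\otimes\kappa(c_{(2)})),\qquad
 1\otimes c=\sum(\kappa(c_{(1)})\otimes1)\DD(c_{(2)}).
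\end{equation}

The next lemma is due to Woronowicz~\cite{Wo1,Wo2}. It serves only to
define $\ar$ and $\er$, and we prove it so that nothing beyond (a)
and~(b) is assumed. The calculation condenses arguments of A.~Van~Daele
\cite[Propositions~3.4 and~3.12]{VD}, which are used for the same purpose
in~\cite{MV}.

\begin{lem}\label{ideal}
The set $N_h$ is a closed two-sided ideal of~$A$, and $N_h\cap\A=0$.
\end{lem}

\demo The left kernel of any state is a closed left ideal, so for the
first assertion it is enough to show that $N_h$ is self-adjoint. Fix
$a\in N_h$. For $c\in\A$ put $X_c=\DD(a)(c\otimes1)$. The first identity
in~(\ref{cancel}) and invariance of $h$ give
\begin{equation}\label{slice}
 (h\otimes\id)(X_c)=\sum h(ac_{(1)})\,\kappa(c_{(2)}).
\end{equation}
Invariance on the other side gives
$(h\otimes h)(X_c^*X_c)=h(a^*a)h(c^*c)=0$. By the Cauchy--Schwarz
inequality, for all $c,d\in\A$,
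\[ 0=(h\otimes h)((1\otimes d)X_c)
    =\sum h(ac_{(1)})\,h(d\,\kappa(c_{(2)})). \]
This is linear in $c\otimes d$, so we may replace $c\otimes d$ by
$\sum b_{(1)}\otimes\kappa^2(b_{(2)})$, for any $b\in\A$. Since
$\kappa^2(v)\kappa(u)=\kappa(u\kappa(v))$, the result is
\[ 0=\sum h(ab_{(1)})\,h\bigl(\kappa(b_{(2)}\kappa(b_{(3)}))\bigr)=h(ab). \]
By density, $h(ab)=0$ for all $b\in A$. Taking $b=a^*$ shows that
$a^*\in N_h$.

Now suppose that $a$ also lies in~$\A$. We have just seen that the
right-hand side of~(\ref{slice}) vanishes, so
$\sum h(a_{(1)}c)\,a_{(2)}=0$ for all $c\in\A$. Write
$(\id\otimes\DD)\DD(a)=\sum_{i,j}x_{ij}\otimes e_i\otimes e_j$, with the
$e_i$ linearly independent in~$\A$. Applying $\DD$ to the last relation
shows that $h(x_{ij}c)=0$ for all $i,j$ and~$c$. Consequently
\[ a=\sum h(a_{(1)}\kappa(a_{(2)}))\,a_{(3)}
    =\sum_{i,j}h(x_{ij}\kappa(e_i))\,e_j=0, \]
as required.~\qed

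\end{document}
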